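\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DT}{\mathsf{DT}_{\mathrm{depth}}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\stars}{\operatorname{stars}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\yes}{\operatorname{yes}}
\newcommand{\YES}{\textup{\textsc{yes}}}
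\newcommand{\NO}{\textup{\textsc{no}}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\hastad}{H\aa stad}

\title{A Short Proof of the Criticality Bound for $\AC^0$-Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function has \emph{criticality} at most $\lambda$ if, for all $p$ and $s$, a $p$-random restriction leaves it with decision tree depth $s$ or more with probability at most $(p\lambda)^s$. The main theorem of Harsha, Molli and Shankar [In \emph{Proc.\ $38$th Comput.\ Complexity Conf.}, 2023], conjectured by Rossman, bounds the criticality of every $\AC^0$-formula of size $S$ and depth $d+1$ by $O\big(32^d(\frac{\log S}{d}+1)^d\big)$.

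We give a short, self-contained proof of this bound. It rests on a switching lemma for trees that test narrow conjunctions and pay only for positive answers. We also show by an example that the stronger, conditional statement used for the induction in the earlier proof fails in general. Our proof does not need it.
\end{abstract}

\section{Introduction}

Random restrictions have been a basic tool against small-depth circuits since the lower bounds for parity of Furst, Saxe and Sipser \cite{FSS84}, Ajtai \cite{Ajt83}, Yao \cite{Yao85} and \hastad\ \cite{Has86}. Rossman \cite{Ros19} proposed to summarize their effect on a function $f$ by one number. The \emph{criticality} of $f$ is the least $\lambda\geq 1$ for which
\[
  \Pr_{\brho\sim\calR_p}\left[\DT(f|_{\brho})\geq s\right]\leq (p\lambda)^s
  \qquad\text{for all $p\in[0,1]$ and all integers $s\geq 1$.}
\]
Here $\calR_p$ treats the variables independently, leaving each one free with probability $p$ and otherwise giving it a uniformly random value.

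\hastad's switching lemma \cite{Has86} gives the bound $O(k)$ for DNFs of width $k$. The optimal correlation bounds against parity, due to Impagliazzo, Matthews and Paturi \cite{IMP12} and \hastad\ \cite{Has14}, came with a multi-switching lemma. From it Rossman \cite{Ros17} derived the bound $O(\log S)^d$ for circuits of size $S$ and depth $d+1$. For formulae one can hope to replace $\log S$ by $\frac1d\log S$. Rossman did so first for average sensitivity \cite{Ros18}, and then for the criticality of \emph{regular} formulae, in which the fan-in of a gate depends only on its level \cite{Ros19} (Oral and Podder \cite[Appendix B]{OP26} correct some steps of that proof). The statement for all formulae is due to Harsha, Molli and Shankar \cite{HMS23}. This paper gives a new and much shorter proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{HMS23}}]\label{thm:main}
Let $d\geq 1$, and let $F$ be an AND-OR formula of depth $d+1$ and size at most $S$. For every $p\in[0,1]$ and every integer $s\geq 1$,
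\[
  \Pr_{\brho\sim\calR_p}\left[\DT(F|_{\brho})\geq s\right]\leq
  \left(p\cdot 280\cdot 32^d\left(\frac{\log S}{d}+1\right)^d\right)^s .
\]
\end{theorem}

As in \cite{HMS23}, size counts only the gates of depth $1$, and all fan-ins are arbitrary. The consequences for decision tree size, correlation with parity and Fourier concentration listed in \cite[Corollary 1.2]{HMS23} follow as they do there. The bound for circuits is also a special case, since a circuit of depth $d+1$ with $S$ gates unfolds into a formula of size at most $S^d$.

\subsection{Proof Overview}

The proof in \cite{HMS23} attaches a restriction to every sub-formula and builds a canonical decision tree by recursively restricting and balancing the trees of the children. It then characterizes the paths of that tree, shows that the resulting events are downward-closed, and sums their conditional probabilities over five parameters. We use none of these steps. Our induction hypothesis is a single moment bound, and the induction step does not depend on how the trees of the children were built.

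The hypothesis is that formulae of a given depth and size can be evaluated \emph{online}. An algorithm sees a random restriction, receives formulae one at a time, and evaluates each of them on a common random completion of the restriction. For every fixed sequence of $m$ formulae, the number of queries must have an exponential moment of at most $3^m$. Three observations carry this hypothesis up one level.
\begin{enumerate}
\item Restricting further increases the base of the exponential moment (Lemma~\ref{lem:thin}). So at a value of $p$ that suits the largest children of a gate, the small children have a very large base. This compensates for there being many of them.
\item An OR gate can be evaluated by following the trees of its children $k$ edges at a time, testing each $k$-edge path as a conjunction. A child that turns out to be $0$ in fewer than $k$ steps produces only negative answers, and we forget that it was ever requested. Every other child either ends the evaluation or accounts for $k$ queries. A union bound over the latter children shows that there are few positive answers (Claim~\ref{clm:strides}).
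\item Under a further $\frac1{4k}$-random restriction, negative answers become free. The tests can be simulated by ordinary queries, at a cost governed by the number of positive answers alone (Lemma~\ref{lem:switch}).
\end{enumerate}
Together these give criticality $O\big((4k)^dS^{4/k}\big)$ for every $k\geq 40$. The theorem follows by taking $k\approx\frac4d\log S$.

Several of the ideas come from earlier work. Lemma~\ref{lem:switch} is proved by \hastad's method of conditioning on a downward-closed set \cite{Has86,Has14}. Paying for the name of a formula with a long path in its tree is the idea behind the multi-switching lemma \cite{IMP12,Has14}. An induction on sequences of formulae appears in \cite{Ros19}, and restriction probabilities that vary with the sub-formula appear in \cite{Ros18,HMS23}. Following a random path instead of a longest one is a device from \cite{PRST16,PRT21}, and Lemma~\ref{lem:thin} is a form of the standard shrinkage of decision trees. What we add is the online hypothesis, the switching lemma that counts positive answers, and the evaluation procedure that joins the two. No outside result is used in the proof.

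\subsection*{Organization}
Section~\ref{sec:prelims} defines online evaluation and relates it to criticality. Section~\ref{sec:switch} proves the switching lemma, and Section~\ref{sec:crit} proves Theorem~\ref{thm:main}. Section~\ref{sec:example}, which is not part of the proof, gives the counterexample to the conditional statement of \cite{HMS23}.

\section{Preliminaries}\label{sec:prelims}

Logarithms are binary, and random objects are set in bold.

\begin{definition}[formulae]
Literals and constants are formulae of depth $0$. Any other formula is the AND or the OR of a non-empty list of formulae, its \emph{children}, and its depth is one more than their largest depth. The \emph{size} of a formula is the number of its gates of depth $1$. For an integer $d\geq0$ and a real $S\geq1$, let $\calF(d,S)$ be the class of formulae with depth between $1$ and $d+1$ and size at most $S$.
\end{definition}

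Each child of $F$ of positive depth has size at least $1$, and these sizes add up to at most $\size(F)$.

\subsection{Restrictions and decision trees}

A \emph{restriction} on a variable set $V$ is a map $\rho\colon V\to\{0,1,*\}$, and $\stars(\rho):=\rho^{-1}(*)$. A \emph{completion} of $\rho$ is a point of $\zo^V$ that agrees with $\rho$ outside $\stars(\rho)$. Whenever we draw a random restriction, possibly along with other objects, $\bx$ denotes a uniformly random completion of it that is \emph{drawn last}.

We will twice refine a restriction in the following way. Having drawn $\brho\sim\calR_p$ and some accompanying objects, we draw a fresh $\btau\sim\calR_q$ on $\stars(\brho)$. The combined restriction $\brho\btau$ has distribution $\calR_{pq}$. Let $\bx$ be its random completion. Given $\brho$ and the accompanying objects, $\bx$ is a uniform completion of $\brho$, and $\stars(\btau)$ is independent of $\bx$.

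Decision trees never query a variable twice on a path. We write $\cost(T,x)$ for the number of queries that $T$ makes on $x$, and $\DT(f)$ for the least depth of a decision tree for $f$. A tree \emph{extends} $T$ if it is obtained by attaching (possibly trivial) trees at the leaves of $T$.

\subsection{Online evaluation}

\begin{definition}[plan]\label{def:plan}
Let $\calF$ be a class of formulae and $\rho$ a restriction. A \emph{plan} $T$ for $\calF$ under $\rho$ assigns a decision tree $T_W$ on $\stars(\rho)$ to every finite sequence $W$ of members of $\calF$. The empty sequence gets a single leaf, and for every $W$ and every $F\in\calF$,
\begin{itemize}
\item $T_{WF}$ extends $T_W$, and
\item for completions $x$ of $\rho$, the leaf of $T_{WF}$ reached by $x$ determines $F(x)$.
\end{itemize}
\end{definition}

In other words, a plan is a query algorithm that knows $\rho$, receives \emph{requests} $F_1,F_2,\ldots$, and announces $F_i(x)$ before it sees $F_{i+1}$.

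\begin{definition}[easy class]
Let $0<p\leq1$ and $b>1$. The class $\calF$ is \emph{$(p,b)$-easy} if there is a random pair $(\brho,\bT)$, with $\brho\sim\calR_p$ and $\bT$ a plan for $\calF$ under $\brho$, such that
\[
  \E\left[b^{\cost(\bT_W,\bx)}\right]\leq 3^{|W|}\qquad\text{for every fixed sequence $W$.}
\]
\end{definition}

\begin{lemma}[thinning]\label{lem:thin}
If $\calF$ is $(p,b)$-easy and $r\geq1$, then $\calF$ is $\big(p/r,\,1+r(b-1)\big)$-easy.
\end{lemma}
\begin{proof}
Refine $\brho$ by $\btau\sim\calR_{1/r}$ and restrict every tree of the plan by $\btau$. This gives a plan under $\brho\btau$. Given $\brho$, $\bT$ and $\bx$, each query on the path of $\bx$ in $\bT_W$ survives independently with probability $1/r$. It therefore contributes a factor $(1-\frac1r)+\frac1r\big(1+r(b-1)\big)=b$ to the new expectation.
\end{proof}

\begin{lemma}\label{lem:tail}
If $\calF$ is $(p_0,b_0)$-easy with $b_0\leq 2$, then every $F\in\calF$ has criticality at most $\frac{6}{p_0(b_0-1)}$.
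\end{lemma}
\begin{proof}
The required inequality is trivial unless $0<p\leq p_0$. In that case $\calF$ is $(p,b)$-easy with $b=1+(b_0-1)p_0/p$, by Lemma~\ref{lem:thin}. If $\DT(F|_{\brho})\geq s$, then the tree for the single request $F$ has a node at depth $s$, which $\bx$ reaches with probability $2^{-s}$. Hence
\[
  \Pr\left[\DT(F|_{\brho})\geq s\right]\leq 3\left(\frac2b\right)^s\leq\left(\frac{6p}{p_0(b_0-1)}\right)^s. \qedhere
\]
\end{proof}

\section{A switching lemma for testers}\label{sec:switch}

\begin{definition}[tester]
A \emph{$k$-term} is a conjunction of at most $k$ literals on distinct variables, or the constant $0$. A \emph{$k$-tester} $U$ is a finite binary tree whose internal nodes are labelled by $k$-terms. An input $x$ leaves a node by its \YES\ edge if it satisfies the term, and by its \NO\ edge otherwise. We write $\yes(U,x)$ for the number of \YES\ edges that $x$ takes.
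\end{definition}

Under a restriction $\tau$, the following decision tree $U^\tau$ simulates $U$. Walk down from the root of $U$. If the current term is already falsified by $\tau$ and the answers received so far, take the \NO\ edge. Otherwise query \emph{all} variables of the term whose values are still unknown, and take the correct edge. For completions $x$ of $\tau$, the leaf reached in $U^\tau$ determines the leaf reached in $U$. Moreover, extending $U$ extends $U^\tau$.

\begin{lemma}[switching]\label{lem:switch}
Let $U$ be a $k$-tester, where $k\geq1$, and let $\btau\sim\calR_q$ with $q=\frac1{4k}$. Then
\[
  \E\left[2^{\cost(U^{\btau},\bx)}\cdot 3^{-\yes(U,\bx)}\right]\leq 1 .
\]
\end{lemma}
\begin{proof}
Let $\bZ$ be the quantity in brackets. A set $\calD$ of restrictions is \emph{downward-closed} if assigning values to stars of a member always gives a member. We show, by induction on the number of nodes of $U$ and for all variable sets, that
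\begin{equation}\label{eq:conditional}
  \E\big[\bZ\cdot\mathbf 1[\btau\in\calD]\big]\leq\Pr[\btau\in\calD]\qquad\text{for every downward-closed $\calD$.}
\end{equation}
If $U$ is a leaf, then $\bZ=1$. Otherwise let $C$ be the term at the root and $A$ its set of variables. We split both sides of \eqref{eq:conditional} according to whether $\btau$ falsifies $C$.

\paragraph{Restrictions that falsify $C$:} The members of $\calD$ of this kind form a downward-closed set. On that set $\bZ$ equals the corresponding quantity for the \NO\ subtree, so this part of \eqref{eq:conditional} holds by induction. If $C$ is the constant $0$, there is no other part.

\paragraph{Restrictions that do not falsify $C$:} For $J\subseteq A$, let $\alpha_J$ be the restriction on $A$ that has star set $J$ and satisfies the other literals of $C$. Let $\calD_J$ be the set of restrictions on the variables outside $A$ that lie in $\calD$ when combined with $\alpha_J$. Each $\calD_J$ is downward-closed, and $\calD_J\subseteq\calD_\emptyset$. Consequently
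\begin{equation}\label{eq:PJ}
  P_J:=\Pr\big[\btau|_A=\alpha_J\text{ and }\btau\in\calD\big]\leq\theta^{|J|}P_\emptyset,
  \qquad\text{where }\theta:=\frac{2q}{1-q}.
\end{equation}

Suppose that $\btau|_A=\alpha_J$. The simulation queries $J$, which puts a factor $2^{|J|}$ into $\bZ$, and each of the $2^{|J|}$ outcomes has probability $2^{-|J|}$. Exactly one outcome gives \YES, and with it a further factor $\frac13$. After any outcome all of $A$ is known. What follows is the simulation of a subtree of $U$ with these values substituted, under the independent part of $\btau$ outside $A$. We apply the induction hypothesis to this smaller tester and $\calD_J$, and add up over the outcomes. This shows that the event $\btau|_A=\alpha_J$ contributes at most $(2^{|J|}-\frac23)P_J$ to the left side of \eqref{eq:conditional}. It contributes $P_J$ to the right side.

It remains to check that $\sum_J(2^{|J|}-\frac53)P_J\leq0$. The only negative coefficient is that of $P_\emptyset$, so \eqref{eq:PJ} gives
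\[
  \sum_{J\subseteq A}\left(2^{|J|}-\tfrac53\right)P_J
  \leq P_\emptyset\left((1+2\theta)^{|A|}-\tfrac53(1+\theta)^{|A|}\right).
\]
This is at most $0$, because $\frac{1+2\theta}{1+\theta}=1+\frac{2q}{1+q}\leq1+2q$ and $(1+2q)^k\leq\sqrt e<\frac53$.
\end{proof}

A \emph{$k$-test plan} is defined like a plan, with $k$-testers in place of decision trees.

\begin{corollary}\label{cor:switch}
Let $(\brho,\bU)$ be a random pair, with $\brho\sim\calR_p$ and $\bU$ a $k$-test plan for $\calF$ under $\brho$. If $\E\big[3^{\yes(\bU_W,\bx)}\big]\leq9^{|W|}$ for every fixed sequence $W$, then $\calF$ is $\big(\frac p{4k},\sqrt2\big)$-easy.
\end{corollary}
\begin{proof}
Refine $\brho$ by $\btau\sim\calR_{1/(4k)}$. The trees $\bT_W:=(\bU_W)^{\btau}$ form a plan under $\brho\btau$. By Cauchy--Schwarz, and by Lemma~\ref{lem:switch} applied for each value of $(\brho,\bU)$,
\[
  \E\left[\sqrt2^{\,\cost(\bT_W,\bx)}\right]
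  \leq\E\left[2^{\cost(\bT_W,\bx)}\,3^{-\yes(\bU_W,\bx)}\right]^{1/2}\cdot\E\left[3^{\yes(\bU_W,\bx)}\right]^{1/2}
  \leq3^{|W|}. \qedhere
\]
\end{proof}

\section{Bounds on criticality}\label{sec:crit}

\subsection{Main Lemma}

\begin{lemma}\label{lem:main}
Fix an integer $k\geq40$. For all $d\geq0$ and $S\geq1$, the class $\calF(d,S)$ is $\big(p_{d,S},\sqrt2\big)$-easy, where
\[
  p_{d,S}:=\frac1{4\,(4k)^d\,S^{4/k}}.
\]
\end{lemma}
\begin{proof}
We use induction on $d$.

\paragraph{Base case:} To evaluate an OR of depth $1$, test its children in turn and stop at the first \YES. For an AND, test their negations. This is a $1$-test plan under the restriction that fixes nothing, and it receives at most one \YES\ per request. By Corollary~\ref{cor:switch} with $p=1$ and width $1$,
\begin{equation}\label{eq:base}
  \text{the class of all formulae of depth $1$ is $\big(\tfrac14,\sqrt2\big)$-easy.}
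\end{equation}
Since $p_{0,S}\leq\frac14$, the case $d=0$ follows by Lemma~\ref{lem:thin}.

\paragraph{Induction step:} Let $d\geq1$ and $p:=p_{d-1,S}$, so that $p_{d,S}=\frac p{4k}$. It suffices to construct a $k$-test plan for $\calF(d,S)$ under $\brho\sim\calR_p$ that meets the condition of Corollary~\ref{cor:switch}.

We first sort the children by size. For $j=0,1,2,\ldots$ put
\[
  b_j:=\sqrt2^{\,2^j},\qquad r_j:=\frac{b_j-1}{\sqrt2-1},\qquad S_j:=\frac S{r_j^{k/4}} .
\]
The numbers $S_j$ decrease from $S_0=S$ to $0$. A child $H$ of positive depth has \emph{type $j$} if $S_{j+1}<\size(H)\leq S_j$. Only the finitely many types with $S_j\geq1$ occur. Since $t^2-1\leq0.4\,t^3$ for all $t>0$, we have $r_{j+1}=(b_j^2-1)/(\sqrt2-1)\leq b_j^3$. Hence
\begin{equation}\label{eq:count}
  \text{a formula in $\calF(d,S)$ has at most $S/S_{j+1}\leq b_j^{3k/4}$ children of type $j$.}
\end{equation}

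Children of type $j$ belong to $\calF(d-1,S_j)$, and $p_{d-1,S_j}=r_jp$. By the induction hypothesis and Lemma~\ref{lem:thin}, this class is $(p,b_j)$-easy. Draw a single $\brho\sim\calR_p$, and then draw the plan $\bT^j$ for each type from its conditional distribution given $\brho$. Then
\begin{equation}\label{eq:child}
  \E\left[b_j^{\cost(\bT^j_K,\bx)}\right]\leq3^{|K|}\qquad\text{for every fixed sequence $K$ of children of type $j$.}
\end{equation}

\paragraph{The test plan:} Fix $\rho$ and the plans $T^j$. For each type $j$ we maintain a sequence $K_j$ of \emph{kept} children and a node $v_j$ of $T^j_{K_j}$ that lies on the path of the input $x$. Initially $K_j$ is empty and $v_j$ is the root. Both are carried over from one request to the next. To \emph{test a path} of a decision tree means to test the conjunction of the answers along it.

When an OR formula $F$ is requested, we go through its children $H$ in order.
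\begin{enumerate}
\item If $H$ has depth $0$, test $H|_\rho$. On \YES, announce $1$ and end the request. On \NO, go to the next child.
\item If $H$ has type $j$, let $\Gamma$ be the tree $T^j_{K_jH}$, which stays fixed while $H$ is processed. It extends $T^j_{K_j}$, so it contains $v_j$, and its leaves determine $H$.
  \begin{enumerate}
  \item Test the downward paths of exactly $k$ edges from $v_j$ in $\Gamma$. A \YES\ here is called a \emph{stride}. On a stride, move $v_j$ to the end of that path, append $H$ to $K_j$ if this is the first stride for this child, and start (a) again.
  \item If (a) gives no \YES, then $x$ reaches a leaf of $\Gamma$ fewer than $k$ edges below $v_j$. Test the paths of fewer than $k$ edges (possibly none) from $v_j$ to leaves at which $H=1$. On a \YES, announce $1$ and end the request. Otherwise $H(x)=0$, and we go to the next child.
  \end{enumerate}
\end{enumerate}
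If the children run out, we announce $0$. For an AND formula, exchange the values $0$ and $1$ and test $\neg H|_\rho$ in Step~1.

A child with no stride changes neither $K_j$ nor $v_j$. After a child with a stride, the new $T^j_{K_j}$ is $\Gamma$. So $v_j$ is always a node of $T^j_{K_j}$ on the path of $x$, and every announcement is correct. We have thus defined a $k$-test plan $\bU$.

\paragraph{Counting positive answers:} Fix a sequence $W$ of $m$ requests. Let $\bN_j$ be the total number of strides made for children of type $j$, which is $0$ for types that do not occur. Every \YES\ is a stride or ends a request, so
\begin{equation}\label{eq:yes}
  \yes(\bU_W,\bx)\leq m+\sum_{j\geq0}\bN_j .
\end{equation}

\begin{claim}\label{clm:strides}
For every $j$ we have $\E\big[3^{2^{j+1}\bN_j}\big]\leq e^m$.
\end{claim}
\begin{proof}
We may assume that type $j$ occurs. Write $b:=b_j$ and $c:=3^{2^{j+1}}=9^{2^j}$. Since $k\geq40$, we have $b^{k/4}\geq32^{2^j}\geq3c$. Let $L$ list, in order and with repetitions, the children of type $j$ of the $m$ requests. This list is fixed, and $|L|\leq m\,b^{3k/4}$ by \eqref{eq:count}.

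The final value $\bK$ of $K_j$ is a subsequence of $L$. Each kept child made a stride, and each stride moved $v_j$ down the path of $\bx$ by $k$ edges. Therefore $|\bK|\leq\bN_j$ and $k\bN_j\leq\cost(\bT^j_{\bK},\bx)$. As $c\leq b^k$, it follows that
\[
  c^{\bN_j}=\left(\frac c{b^k}\right)^{\bN_j}b^{k\bN_j}
  \leq\left(\frac c{b^k}\right)^{|\bK|}b^{\cost(\bT^j_{\bK},\bx)}
  \leq\sum_K\left(\frac c{b^k}\right)^{|K|}b^{\cost(\bT^j_K,\bx)},
\]
where $K$ runs over the $2^{|L|}$ subsequences of $L$. Each $K$ in the sum is fixed, so \eqref{eq:child} applies to it, and
\[
  \E\big[c^{\bN_j}\big]\leq\sum_K\left(\frac{3c}{b^k}\right)^{|K|}
  =\left(1+\frac{3c}{b^k}\right)^{|L|}
  \leq\left(1+b^{-3k/4}\right)^{m\,b^{3k/4}}\leq e^m. \qedhere
\]
\end{proof}

By \eqref{eq:yes}, the convexity of $t\mapsto3^t$ with the weights $2^{-(j+1)}$, and Claim~\ref{clm:strides},
\[
  \E\left[3^{\yes(\bU_W,\bx)}\right]\leq3^m\sum_{j\geq0}2^{-(j+1)}\,\E\left[3^{2^{j+1}\bN_j}\right]\leq(3e)^m\leq9^m .
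\]
Corollary~\ref{cor:switch} now completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\ell:=\frac1d\log S$. By Lemmas~\ref{lem:main} and~\ref{lem:tail}, for every integer $k\geq40$ the criticality of $F$ is at most
\begin{equation}\label{eq:final}
  \frac{24}{\sqrt2-1}\,(4k)^d\,S^{4/k}\leq58\left(4k\cdot2^{4\ell/k}\right)^d .
\end{equation}
With $k=\lceil\ell\rceil+40$ this is already $O(\ell+1)^d$. The two cases below serve only to obtain the base $32$.

\paragraph{Case $\ell\geq8$:} Take $k:=\lfloor4\ell\rfloor+8\geq40$. Since $2^y\leq1+y$ for $y\in[0,1]$, we have
\[
  4k\cdot2^{4\ell/k}\leq4k+16\ell\leq32(\ell+1),
\]
and the theorem follows from \eqref{eq:final}.

\paragraph{Case $\ell<8$:} Here a bound linear in the number $M$ of gates of $F$ is enough. For each gate with children of depth $0$, form the depth-$1$ formula consisting of that gate and those children. There are at most $M$ such formulae, and their values determine $F$. Requesting all of them in \eqref{eq:base} gives a decision tree $\bT$ for $F|_{\brho}$, where $\brho\sim\calR_{1/4}$, with $\E\big[2^{\cost(\bT,\bx)/2}\big]\leq3^M$. By Jensen's inequality, $\E\big[2^{\cost(\bT,\bx)/(2M)}\big]\leq3$.

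Using this one tree for every non-empty sequence of copies of $F$ shows that $\{F\}$ is $\big(\frac14,2^{1/(2M)}\big)$-easy. By Lemma~\ref{lem:tail}, the criticality of $F$ is at most $48M/\ln2\leq70M$.

Every gate lies on a path from the root to a gate of depth $1$, so $M\leq(d+1)S=(d+1)2^{\ell d}$. By convexity, $2^\ell\leq\frac89\cdot32(\ell+1)$ for $0\leq\ell\leq8$. Finally, $(d+1)(\frac89)^d\leq4$ for all $d$. Hence $70M\leq280\cdot32^d(\ell+1)^d$. \qed

\medskip

For formulae of depth $1$, which correspond to $d=0$, Lemma~\ref{lem:tail} and \eqref{eq:base} give criticality at most $58$.

\section{Conditioning on downward-closed sets}\label{sec:example}

We conditioned on a downward-closed set only in Lemma~\ref{lem:switch}, where all terms are narrow. The main lemma of \cite{HMS23} (Section~5.2 of the arXiv version) asserts its bound for every formula, conditioned on any downward-closed set. For a DNF $F$ with $m$ terms and a downward-closed set $\calD$ of restrictions, its case $s=1$ would bound by $O(p\log m)$ the probability, given $\brho\in\calD$, that $\brho$ has exactly one star and $F|_{\brho}$ equals that variable. The following example shows that this fails for wide terms.

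Split $m^2$ variables into $m$ blocks of size $m$, and let $F$ be the OR of the ANDs of the blocks. Call a restriction an \emph{edge} if it has exactly one star, the rest of that star's block is set to $1$, and every other block contains exactly one $0$. Under an edge, $F$ equals the free variable. Let $\calD$ consist of the edges and their completions. It is downward-closed, and it has $m^{m+1}$ edges and $2m^m$ completions. Under $\calR_p$, an edge is $\frac{2p}{1-p}$ times as likely as a completion. Therefore
\[
  \Pr_{\brho\sim\calR_p}\left[\brho\text{ is an edge}\mid\brho\in\calD\right]=\frac{mp}{mp+1-p}.
\]
At $p=1/m$ this exceeds $\frac12$, whereas $p\log m$ tends to $0$.

The affected step in \cite{HMS23} is the application of the induction hypothesis to a child. The conditioning there is downward-closed with respect to the restriction at the parent, but need not be so with respect to the restriction at the child, which has more stars. Our proof uses the induction hypothesis only in \eqref{eq:child}, with no conditioning, and shows that the theorem of \cite{HMS23} holds as stated.

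\end{document}
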